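\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{setting*}{Setting (P)}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Counting generalized integral points in a single disc]{Counting generalized integral points on abelian varieties in a single disc}
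\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 11G50, 14K12}
\keywords{integral point, abelian variety, function field, geometric Lang--Vojta conjecture}

\begin{abstract}
Phung proved that, in a one-parameter family of complex abelian varieties, the sections meeting a suitable ample divisor above at most $s$ points of a fixed open part of the base fall into polynomially many classes modulo the trace. We give a short proof, which also yields the sharper exponent found by Dolce. By the pigeonhole principle, a section with few intersections avoids the divisor above a square which is large at the natural scale of the section. Rescaling there, in the manner of Xie and Yuan, contradicts Hurwitz's theorem. No hyperbolic metric, length estimate or Nevanlinna theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a compact connected Riemann surface with function field $K$, let $A$ be an abelian variety of dimension $n$ over $K$, and let $D\subset A$ be an effective ample divisor. Fix a proper flat model $f\colon\cA\to B$ of $A$. We write $\DD$ for the closure of $D$ in $\cA$ and $\sigma_P$ for the section given by $P\in A(K)$. The point $P$ is \emph{$(S,\DD)$-integral} if $\sigma_P$ meets $\DD$ only above the set $S\subset B$. In its weak form, the Geometric Lang--Vojta conjecture predicts that the height of such a point is at most linear in $\#S$. This was proved by Hindry--Silverman \cite{HS} for elliptic curves, by Buium \cite{Buium} when the trace of $A$ vanishes, and by Noguchi--Winkelmann \cite{NW} in the constant case. Recently Dolce \cite{Dolce} proved it in Setting (P) below, and Gao \cite{Gao} for all $A$ and $D$.

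Phung \cite{Phung} studied a larger class of points, for which $S$ may move and no condition is imposed above finitely many discs. The purpose of this note is to give a short proof of his main theorem.

\subsection{Growth of generalized integral points}

Let $A_0=\Tr_{K/\C}(A)$ be the trace of $A$. It is a complex abelian variety with an embedding $\tau\colon (A_0)_K\to A$. The Lang--N\'eron theorem (\cite{LN}, \cite[Theorem 7.1]{Conrad}) states that the group
\[
M=A(K)/A_0(\C)
\]
is finitely generated. We denote its rank by $r$.

\begin{setting*}
The ample divisor $D$ is reduced, and $D_{\bar K}$ contains no translate of a nonzero abelian subvariety of $A_{\bar K}$. We denote by $T\subset B$ the finite set above which $f$ is not smooth.
\end{setting*}

The condition on translates is read over $\bar K$, as in \cite[Appendix B]{Phung} and \cite{Dolce}. We show in Section~\ref{s:general} that it can be omitted altogether. Under this condition, Parshin \cite{Parshin} proved that for a fixed finite set $S$ there are finitely many $(S,\DD)$-integral points modulo the trace. Phung's theorem is the following quantitative extension.

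\begin{theoremletter}[Phung, Dolce]\label{t:A}
Assume Setting \emph{(P)}. Let $B_0$ be the complement in $B$ of finitely many disjoint closed discs which cover $T$, each containing at most one point of $T$. Let $k=\rank\pi_1(B_0)$ be the least number of generators of $\pi_1(B_0)$, and put
\[
I_s=\{P\in A(K)\colon \#f(\sigma_P(B_0)\cap\DD)\le s\}.
\]
Then $r\le 2nk$, and there is $m>0$ such that for every $s\in\N$,
\[
\#\bigl(I_s \bmod A_0(\C)\bigr)\ \le\ m(s+1)^{r/2}\ \le\ m(s+1)^{2nk}.
\]
\end{theoremletter}

The bound with exponent $2nk$ is \cite[Theorem A]{Phung}. The exponent $r/2$ is due to Dolce \cite{Dolce}.

\subsection{Intersections above a single disc}

Fix $P_1,\dots,P_r\in A(K)$ whose classes form a basis of $M/M_{\tors}$. Let $a(P)\in\Z^r$ be the coordinate vector of $P$ in this basis, and let $|a(P)|$ be its Euclidean norm. Theorem~\ref{t:A} follows from the next local statement by counting lattice points.

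\begin{theoremletter}\label{t:B}
Assume Setting \emph{(P)}, and let $U\subset B$ be a nonempty open set in the analytic topology. There is $C>0$ such that for every $P\in A(K)$,
\[
|a(P)|^2\le C\bigl(\#f(\sigma_P(U)\cap\DD)+1\bigr).
\]
\end{theoremletter}

Here is the idea. When $N=|a(P)|$ is large, $\sigma_P$ looks at scale $1/N$ like a straight line in a fiber, and such a line crosses the divisor. On the other hand, $s$ points always leave an empty square of side comparable to $1/\sqrt{s+1}$. Hence $N$ cannot be much larger than $\sqrt{s+1}$.

\subsection{Consequence for the Geometric Lang--Vojta conjecture}

We also recover Dolce's linear height bound. Let $h_D$ be a Weil height attached to $D$, for instance $\deg_B\sigma_P^*\OO(\DD)$ when $\DD$ is Cartier.

\begin{corollary}\label{c:height}
With the notation of Theorem~\ref{t:A}, there is $C'>0$ such that $h_D(P)\le C'(s+1)$ for all $s\in\N$ and $P\in I_s$.
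\end{corollary}

\begin{proof}
Take a symmetric ample line bundle $L$ on $A$ with $L(-D)$ ample, so that $h_D\le\widehat h_L+O(1)$. The N\'eron--Tate height $\widehat h_L$ is a quadratic form on $M$ (see \cite[\S9]{Conrad}), hence $\widehat h_L(P)=O(|a(P)|^2)$. Apply Theorem~\ref{t:B} with $U=B_0$.
\end{proof}

\section{Earlier proofs and further remarks}

\subsection{Comparison of the methods}

Following Parshin, Phung bounds the homotopy class of a section along generators of $\pi_1(B_0)$. This requires loops of controlled Kobayashi length in $B_0\setminus S$, with a moving base point, and Green's hyperbolic embedding theorem to transfer lengths to $\cA$. The loops must also avoid all non-hyperbolic fibers of $\DD$. For this he uses Hilbert schemes, Brody's openness theorem and a covering of the bad locus by discs. The final count uses the Milnor--\v{S}varc lemma. Dolce \cite{Dolce} replaces the construction of loops by an averaging argument, which gives the right order of growth, and then follows Phung's strategy.

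Gao \cite{Gao} obtains much finer results by another route, including asymptotics for the number of intersections above an open set along a generic sequence of sections. His method is the closest to ours, since he too compares a section with its limit lines on small discs. He then needs uniform estimates for lines, derived from Yamanoi's second main theorem, and covering arguments of Besicovitch type to add up the contributions of these discs.

Our observation is that one empty square is enough for Theorem~\ref{t:A}, and that it can be found next to a single fiber of our choice. So there are no loops to construct, no bad locus to go around and no local contributions to add up. All we need to know about a line is that it meets the divisor without lying in it. The contribution of this note is the proof, rather than the statements.

\subsection{Sources of the ingredients}

The divisibility argument in Lemma~\ref{l:log} is Parshin's reduction step \cite{Parshin,Phung}, written in terms of logarithms. Part (ii) of that lemma is a form of Manin's theorem of the kernel \cite{Manin}, and corresponds to the non-degeneracy of partial heights in \cite{XY1}. Lemma~\ref{l:rescale} is the construction of linear entire curves of Xie and Yuan \cite{XY2}. Lemma~\ref{l:line} goes back to Ax \cite{Ax} and Green \cite{Green}, and the argument for Lemma~\ref{l:fiber} is standard (cf.\ \cite[Lemma 2.1]{Vial}).

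All these lemmas are proved below. Apart from textbook material, we use only the Lang--N\'eron theorem and the following fact \cite[\S1.4, Proposition 2]{BLR}: a smooth proper model of an abelian variety over a Dedekind scheme is an abelian scheme and is its N\'eron model.

\section{Preliminaries for Theorems \ref{t:A} and \ref{t:B}}

\subsection{Logarithms of sections}

Over $B^\circ=B\setminus T$, the model $\cA$ is an abelian scheme $\cA^\circ$. Let $\LL\to B^\circ$ be its bundle of Lie algebras. The fiberwise exponential $\exp\colon\LL\to\cA^\circ$ is a holomorphic covering, whose kernel is the local system of period lattices. Let $\widetilde B\to B^\circ$ be the universal cover, and let $\HH$ be the vector space of holomorphic maps $\widetilde B\to\LL$ over $B^\circ$.

We call $u\in\HH$ a \emph{logarithm} of $P\in A(K)$ if $\exp u$ is the pullback of $\sigma_P$. Since $\widetilde B$ is simply connected, every $P$ has a logarithm. It is unique up to the group $\Lambda\simeq\Z^{2n}$ of logarithms of $0$. Evaluation at any point of $\widetilde B$ identifies $\Lambda$ with the period lattice at that point. In particular, the real span $\Lambda_\R\subset\HH$ of $\Lambda$ is $\Lambda\otimes\R$.

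Fix a logarithm $u_i$ of each $P_i$, and put $u_\alpha=\sum_i\alpha_iu_i$ for $\alpha\in\R^r$.

\begin{lemma}\label{l:log}
The following hold.
\begin{enumerate}[\rm (i)]
\item Every logarithm of $P\in A(K)$ lies in $u_{a(P)}+\Lambda_\R$.
\item If $\alpha\in\R^r$ is nonzero, then $u_\alpha\notin\Lambda_\R$.
\item If $\pi_1(B^\circ)$ is generated by $k$ elements, then $r\le 2nk$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the N\'eron property, $\tau$ extends to a homomorphism $A_0\times B^\circ\to\cA^\circ$. Its differential is a linear map $\Lie A_0\to\HH$ which sends $x$ to a logarithm of $\tau(\exp x)$. It sends the period lattice of $A_0$ into $\Lambda$, hence all of $\Lie A_0$ into $\Lambda_\R$. So the logarithms of points of $A_0(\C)$ lie in $\Lambda_\R$. If $u$ is a logarithm of $P$, then $\#M_{\tors}\cdot(u-u_{a(P)})$ is a logarithm of such a point. This proves (i).

Let $g_1,\dots,g_k$ generate the deck group of $\widetilde B$, and consider the linear map
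\[
c\colon\HH\to\HH^k,\qquad c(u)=(u\circ g_1-u,\dots,u\circ g_k-u).
\]
If $u$ is a logarithm of $P$, then so is $u\circ g_i$, and thus $c(u)\in\Lambda^k$. We claim that
\begin{equation}\label{e:monodromy}
\Z^r\to\Lambda^k/c(\Lambda),\qquad \alpha\mapsto c(u_\alpha),
\end{equation}
is injective. If $\alpha$ is in the kernel, then $P=\sum_i\alpha_iP_i$ has a logarithm $u$ with $c(u)=0$, which therefore descends to $B^\circ$. For each integer $q\ge1$, the map $\exp(u/q)$ is a holomorphic section of the finite \'etale cover $[q]^{-1}(\sigma_P(B^\circ))\to B^\circ$. Its image is a connected component of this algebraic curve, of degree one over $B^\circ$, so the section is algebraic. Thus $P\in qA(K)$ and $\alpha=a(P)\in q\Z^r$ for every $q$, which forces $\alpha=0$.

The claim gives (iii). Tensoring \eqref{e:monodromy} with $\R$ shows that $c(u_\alpha)\notin c(\Lambda_\R)$ for every nonzero $\alpha\in\R^r$, which gives (ii).
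\end{proof}

\subsection{Rescaled sections}\label{s:rescale}

A \emph{line} in a complex abelian variety $X$ is a map $\C\to X$ of the form $\zeta\mapsto\exp(x+\zeta v)$, where $x,v\in\Lie X$ and $v\ne0$.

Let $U\subset B^\circ$ be a coordinate disc, and fix a trivialization of $\LL|_U$ and a lift of $U$ to $\widetilde B$. We regard the elements of $\HH$ as holomorphic maps $U\to\C^n$. By the identity theorem, this restriction is injective.

\begin{lemma}\label{l:rescale}
For each unit vector $\alpha\in\R^r$ there is a nonempty open set $U_\alpha\subset U$ with the following property. Suppose that $Q_j\in A(K)$ and $z_j\in U$ satisfy
\[
N_j:=|a(Q_j)|\to\infty,\qquad a(Q_j)/N_j\to\alpha,\qquad z_j\to b\in U_\alpha.
\]
Then a subsequence of the maps $\phi_j(\zeta)=\sigma_{Q_j}(z_j+\zeta/N_j)$ converges, uniformly on compact subsets of $\C$, to a line in $\cA_b$.
\end{lemma}

\begin{proof}
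Let $\Pi$ be the holomorphic $n\times2n$ matrix whose columns are a basis of $\Lambda$. Each $\Pi(z)\colon\R^{2n}\to\C^n$ is an $\R$-linear isomorphism, so $u_\alpha=\Pi\beta$ for a smooth map $\beta\colon U\to\R^{2n}$. By Lemma~\ref{l:log}(ii), $\beta$ is not constant. Hence the open set $U_\alpha=\{d\beta\ne0\}$ is nonempty. For $b\in U_\alpha$, the holomorphic map
\[
w=u_\alpha-\Pi\beta(b)=\Pi\cdot(\beta-\beta(b))
\]
has differential $\Pi(b)\,d\beta_b\neq0$ at $b$. Thus $v=w'(b)$ is nonzero.

Choose a logarithm $w_j$ of $Q_j$ with $w_j(z_j)\in\Pi(z_j)[0,1]^{2n}$, and pass to a subsequence along which $w_j(z_j)$ has a limit $x$. By Lemma~\ref{l:log}(i),
\[
w_j/N_j=u_{a(Q_j)/N_j}-\Pi y_j\qquad\text{for some }y_j\in\R^{2n}.
\]
Evaluating at $z_j$ gives $\Pi(z_j)y_j\to u_\alpha(b)$, that is, $y_j\to\beta(b)$. Therefore
\begin{equation}\label{e:limit}
w_j(z_j)\to x\ \text{ in }\C^n,\qquad w_j/N_j\to w\ \text{ in }V,
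\end{equation}
where $V\subset\HH$ is the finite-dimensional complex span of $u_1,\dots,u_r$ and $\Lambda$. In particular $w_j'/N_j\to w'$ uniformly near $b$, so the derivative of $\zeta\mapsto w_j(z_j+\zeta/N_j)$ tends to $v$ uniformly on compact sets. Integrating gives $w_j(z_j+\zeta/N_j)\to x+\zeta v$, and it remains to apply $\exp$.
\end{proof}

\subsection{Lines in a very general fiber}

We use Hurwitz's theorem in the following form.
\begin{enumerate}
\item[(H)] Let $E$ be a hypersurface in a complex manifold $X$, and let $R_j\to\infty$. If holomorphic maps $\phi_j\colon\{|\zeta|<R_j\}\to X\setminus E$ converge to $\phi\colon\C\to X$ uniformly on compact sets, then $\phi(\C)$ is contained in $E$ or disjoint from $E$.
\end{enumerate}
Indeed, the classical theorem applied to local equations of $E$ shows that the closed set $\phi^{-1}(E)$ is open.

\begin{lemma}\label{l:line}
Let $E$ be an effective ample divisor in a complex abelian variety $X$, containing no translate of a nonzero abelian subvariety. Then every line in $X$ meets $E$ and is not contained in $E$.
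\end{lemma}

\begin{proof}
For $v\neq0$, the Zariski closure of $\exp(\C v)$ is a nonzero abelian subvariety. So no line lies in $E$. Suppose that a line $\ell$ with direction $v$ misses $E$. If $\ell(\zeta_j)\to p$, then the maps $\zeta\mapsto\ell(\zeta_j+\zeta)$ converge to the line $\zeta\mapsto p+\exp(\zeta v)$, which misses $E$ by (H). In particular $p\notin E$. Hence $\ell(\C)$ is relatively compact in $X\setminus E$. This variety is affine because $E$ is ample, so $\ell$ is constant by Liouville's theorem, a contradiction.
\end{proof}

\begin{lemma}\label{l:fiber}
In Setting \emph{(P)}, the pair $(\cA_b,\DD_b)$ satisfies the hypotheses of Lemma~\ref{l:line} for all but countably many $b\in B^\circ$.
\end{lemma}

\begin{proof}
The curve $B^\circ$, the abelian scheme $\cA^\circ$ and the divisor $\DD\cap\cA^\circ$ descend to a countable algebraically closed subfield $F\subset\C$. Let $K_0\subset K$ be the function field of the resulting curve over $F$. A complex point $b$ other than the countably many $F$-points lies over the generic point of this curve, so it defines an embedding $K_0\to\C$. The pairs $(\cA_b,\DD_b)$ and $(A_{\bar K},D_{\bar K})$ then come from the same pair over $K_0$, by the extensions $K_0\to\C$ and $K_0\to\bar K$. Both extensions are algebraically closed of transcendence degree $2^{\aleph_0}$, so they are isomorphic. This isomorphism carries one pair to the other, and it preserves ampleness and translates of abelian subvarieties.
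\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Shrinking $U$, we may assume that it is a coordinate disc as in Section~\ref{s:rescale}. If the theorem fails, there are $Q_j\in A(K)$ for which the sets $S_j=f(\sigma_{Q_j}(U)\cap\DD)$ are finite and
\[
\varepsilon_j:=\frac{\sqrt{\#S_j+1}}{N_j}\to0,\qquad\text{where }N_j=|a(Q_j)|.
\]
In particular $N_j\to\infty$. Along a subsequence, $a(Q_j)/N_j$ tends to a unit vector $\alpha$. Choose $b\in U_\alpha$ outside the countable set of Lemma~\ref{l:fiber}.

For large $j$, the square of center $b$ and side $\sqrt{\varepsilon_j}$ lies in $U$. Cut it into $q_j^2$ equal squares, where
\[
q_j=\bigl\lceil\sqrt{\#S_j+1}\,\bigr\rceil\le2\varepsilon_jN_j.
\]
Since $q_j^2>\#S_j$, one of these has no point of $S_j$ in its interior. Its center $z_j$ tends to $b$, and its side is at least $1/(2\sqrt{\varepsilon_j}N_j)$. Hence
\begin{equation}\label{e:avoid}
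\phi_j(\zeta)=\sigma_{Q_j}(z_j+\zeta/N_j)\notin\DD\qquad\text{for }|\zeta|<R_j:=\frac1{4\sqrt{\varepsilon_j}},
\end{equation}
and $R_j\to\infty$. By Lemma~\ref{l:rescale}, a subsequence of $(\phi_j)$ converges to a line in $\cA_b$. By (H), applied in $\cA^\circ$, this line is contained in $\DD_b$ or disjoint from it. This contradicts Lemma~\ref{l:line}. \qed

\section{Proof of Theorem \ref{t:A}}

Each disc removed from $B$ contains at most one point of $T$, so every loop in $B^\circ$ can be pushed off these discs within $B^\circ$. Thus $\pi_1(B_0)\to\pi_1(B^\circ)$ is surjective, and $r\le2nk$ by Lemma~\ref{l:log}(iii).

Theorem~\ref{t:B} with $U=B_0$ gives $|a(P)|\le\sqrt{C(s+1)}$ for $P\in I_s$. Each vector of $\Z^r$ corresponds to $\#M_{\tors}$ elements of $M$. Therefore
\[
\#\bigl(I_s\bmod A_0(\C)\bigr)\le\#M_{\tors}\cdot\bigl(2\sqrt{C(s+1)}+1\bigr)^r\le m(s+1)^{r/2},
\]
where $m=\#M_{\tors}\cdot(2\sqrt C+1)^r$. \qed

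\section{A generalization}\label{s:general}

Nothing above depends on this section. We show that one more lemma removes the condition on translates. For ample $D$, this gives a short proof of a local form of Buium's conjecture, which was settled by Gao \cite[Proposition 1.4]{Gao}.

\begin{theorem}\label{t:general}
Theorems~\ref{t:A} and~\ref{t:B} and Corollary~\ref{c:height} hold for every effective ample divisor $D\subset A$.
\end{theorem}

The limit line may now lie in $\DD$, so we normalize the local equations before applying Hurwitz's theorem. This is the classical argument with the Bautin ideal (cf.\ \cite{Yomdin}).

\begin{lemma}\label{l:bautin}
Let $\Phi(p,\zeta)$ be holomorphic near $(p_\infty,0)\in\C^d\times\C$, and let $p_j\to p_\infty$. If the functions $\Phi_j=\Phi(p_j,\cdot)$ have no zero in a fixed disc about $0$, then $\Phi_j'(0)/\Phi_j(0)$ is bounded.
\end{lemma}

\begin{proof}
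Write $\Phi=\sum_i c_i(p)\zeta^i$. The local ring of holomorphic germs at $(p_\infty,0)$ is Noetherian, so the ideal $J$ generated by all the $c_i$ is generated by $c_0,\dots,c_e$ for some $e$. Since $\Phi\in J+(\zeta^i)$ for every $i$, Krull's intersection theorem gives $\Phi\in J$. Put $\mu_j=\max_{i\le e}|c_i(p_j)|>0$. It follows that, for large $j$, the functions $\Phi_j/\mu_j$ are uniformly bounded on a fixed disc. Each has a Taylor coefficient of index at most $e$ and modulus $1$. By Montel's theorem, every subsequence has a further subsequence converging to a function $\Psi\not\equiv0$, and $\Psi(0)\ne0$ by Hurwitz's theorem. Along it, $\Phi_j'(0)/\Phi_j(0)$ tends to $\Psi'(0)/\Psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Lemmas~\ref{l:log} and~\ref{l:rescale} do not involve $D$, so only the proof of Theorem~\ref{t:B} needs a change. Follow Section~\ref{s:B} up to \eqref{e:avoid}, now requiring of $b\in U_\alpha$ only that $\DD_b$ be ample. This excludes finitely many points. Choose a metric of positive curvature on $\OO(\DD)|_{\cA_b}$ and extend it to a smooth metric on $\OO(\DD)|_{\cA^\circ}$. Let $\lambda$ be the logarithm of the norm of the canonical section. Locally $\lambda=\log|\theta|-\rho$, where $\theta$ is an equation of $\DD$ and $\rho$ is a smooth function whose restriction to $\cA_b$ is strictly plurisubharmonic.

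Put $\psi_j=\lambda\circ\phi_j$. We claim that there are $C_1,\delta>0$ such that, for large $j$,
\begin{equation}\label{e:gradient}
|\nabla\psi_j|\le C_1\quad\text{and}\quad\Delta\psi_j\le-\delta\qquad\text{on }\{|\zeta|\le R_j-1\}.
\end{equation}
The divergence theorem on this disc then gives $\delta\pi(R_j-1)^2\le2\pi C_1(R_j-1)$, which is absurd since $R_j\to\infty$.

Suppose that the claim fails. Then, along a subsequence, there are points $\zeta_j$ with $|\zeta_j|\le R_j-1$ such that $|\nabla\psi_j(\zeta_j)|\to\infty$ or $\liminf\Delta\psi_j(\zeta_j)\ge0$. Replace $z_j$ by $z_j+\zeta_j/N_j$, which lies in the same square and so still tends to $b$. We may then assume that $\zeta_j=0$ and that $\phi_j$ avoids $\DD$ on the unit disc. By Lemma~\ref{l:rescale} and its proof, we may also assume that $\phi_j$ converges to a line $\ell$ in $\cA_b$ and that \eqref{e:limit} holds.

Take $\theta$ and $\rho$ as above near $\ell(0)$. Near $0$, the functions $\rho\circ\phi_j$ converge to $\rho\circ\ell$ with all derivatives, and $\log|\theta\circ\phi_j|$ is harmonic. Hence $\Delta\psi_j(0)\to-\Delta(\rho\circ\ell)(0)<0$. Next, for $p=(z,h,y,u)\in U\times\C\times\C^n\times V$, set
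\[
\Phi(p,\zeta)=\theta\Bigl(\exp_{z+h\zeta}\Bigl(y+\zeta\int_0^1u'(z+th\zeta)\,dt\Bigr)\Bigr),
\]
where $\exp_z\colon\C^n\to\cA_z$ is the exponential of the fiber. This function is holomorphic near $(p_\infty,0)$, where $p_\infty=(b,0,x,w)$. The points $p_j=(z_j,1/N_j,w_j(z_j),w_j/N_j)$ tend to $p_\infty$ by \eqref{e:limit}, and $\Phi(p_j,\cdot)=\theta\circ\phi_j$. By Lemma~\ref{l:bautin}, the gradient of $\log|\theta\circ\phi_j|$ at $0$ is bounded, and hence so is $\nabla\psi_j(0)$. Both alternatives are excluded, which proves \eqref{e:gradient}.
\end{proof}

\end{document}
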